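\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Von K\'arm\'an models for prestrained shells]
{A short derivation of the von K\'arm\'an models for prestrained shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{74K25, 74K20, 74B20}
\keywords{prestrained shells, shallow shells, nonlinear elasticity,
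Gamma convergence}

\begin{abstract}
Lewicka, Mahadevan and Pakzad showed that a weakly prestrained elastic shell
of thickness $h$ and depth $h^\alpha$ is governed, at the energy level $h^4$,
by one of four two-dimensional models, depending on $\alpha\geq 0$. We give one
short proof of all four limits. The lower bound is read off from two moments of
the linear strain across the thickness. The recovery sequence comes from a
convolution at scale $h$. No $SO(3)$-valued Sobolev field, no difference
quotients and no Lusin-type truncation are needed. We also find the constraint
that the model for $0<\alpha<1$ requires on multiply connected domains.
\end{abstract}

\maketitle

\section{Introduction}

A leaf or a gel sheet that grows unevenly generally has no stress-free shape,
and it settles into the shape of least elastic energy. If the sheet was curved
to begin with, the outcome depends on how its depth compares with its
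thickness. Lewicka, Mahadevan and Pakzad \cite{LMP} made this precise for
thickness $h$, depth $h^\alpha$ and prestrain of order $h^2$. Their main
result, summarized in \cite[(2.7)]{LMP}, identifies the $\Gamma$-limit of the
energies divided by $h^4$ in the regimes $\alpha=0$, $0<\alpha<1$, $\alpha=1$
and $\alpha>1$.

The method of \cite{LMP} originates in the work of Friesecke, James and
M\"uller on plates \cite{FJM02,FJM06}. It was carried over to shells by
Lewicka, Mora and Pakzad \cite{LMoP}, to prestrained plates in \cite{LMP11},
and to shallow shells without prestrain by Vel\v ci\'c \cite{Vel}. One
approximates the deformation gradient by a Sobolev field of rotations, factors
this field out, and shows by difference quotients that the remaining strain
becomes affine in the thickness variable. A separate computation identifies the
mean of that strain. The same description of the strain is given in the
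monograph \cite{Lew} and used in the recent paper \cite{GR}. For the upper
bound, \cite{LMoP,LMP} replace a $W^{2,2}$ infinitesimal isometry by a
$W^{2,\infty}$ field that agrees with it outside a set of measure $o(h^2)$,
using a Lusin-type theorem. The exceptional set then needs its own estimate.

\medskip

We reprove the result of \cite{LMP} without these steps, by means of three
observations.
\begin{itemize}
\item[(a)] After one constant rotation, the \emph{linear} strain
$\sym\nabla u-\Id$ is of order $h^2$ in $L^2$. We work with it throughout, so
the kinematics are linear.
\item[(b)] By Bessel's inequality, the lower bound involves only the zeroth and
first moments of this strain across the thickness. The former is the stretching
variable, and one integration by parts gives the latter.
\item[(c)] Convolution with an even kernel at scale $h$ changes a $W^{2,2}$
function of two variables by $o(h)$ in $W^{1,2}$, and makes its second
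derivatives $o(1/h)$ in $L^\infty$. The upper bound needs nothing more.
\end{itemize}
The argument allows the mid-surface to vary with $h$, so it has to be made only
once. Apart from textbook facts on Sobolev spaces and linear elasticity, it
uses only the geometric rigidity estimate of \cite{FJM02}, on which the earlier
proofs also rest.

Several ingredients are borrowed. Averaging at scale $h$ after applying
rigidity, and the normalization of the constant rotation, go back to
\cite{FJM06}. We use the partition-of-unity form of the averaging, which also
appears in Chen and Yao \cite[Lemma 3.1]{CY}. First moments of the displacement
occur in \cite{FJM06}, and decompositions of the displacement across the
thickness in \cite{BG,NV}. The Kirchhoff--Love ansatz is classical \cite{Cia},
and so are the convolution estimates behind (c).

\medskip

Section \ref{sec-set} fixes the setting and states a lower and an upper bound
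for converging mid-surfaces. Sections \ref{sec-0}--\ref{sec-1} deduce the four
models from them, in a few lines each. Section \ref{sec-scale} treats the
scaling of the least energy, and Section \ref{sec-disc} compares our statements
with those printed in \cite{LMP}. The two bounds are proved in full in
Appendices \ref{appA} and \ref{appB}.

\section{The setting and the scaling regimes}\label{sec-set}

Let $S\subset\R^3$ be a connected, oriented, embedded $\mathcal C^{1,1}$
surface with compact closure and Lipschitz (possibly empty) boundary. We write
$n$ for its unit normal and $\Pi=\nabla n$. The letter $\tau$ denotes a tangent
field that is constant in a chart, and hence Lipschitz. The mid-surfaces are
$\phi_h(S)$, where
$$\phi_h\to\mathrm{id}\quad\mbox{in } W^{2,\infty}(S,\R^3).$$
Their unit normals $n_h$, viewed as maps on $S$, tend to $n$ in $W^{1,\infty}$.
The shell is $\Phi_h(\Sigma)$, where
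$$\Sigma=S\times(-\tfrac12,\tfrac12),\qquad
\Phi_h(x,t)=\phi_h(x)+ht\,n_h(x).$$
Integrals in $t$ are always over $(-\frac12,\frac12)$. For small $h$ the maps
$(x,s)\mapsto\phi_h(x)+sn_h(x)$, $|s|<h/2$, are uniformly bi-Lipschitz, being
small Lipschitz perturbations of the tubular coordinates of $S$. The Jacobian
of $\Phi_h$ is $hJ_h$, with $J_h\to1$ uniformly.

The energy density $W:\R^{3\times3}\to[0,\infty)$ is $\mathcal C^2$ near
$SO(3)$. For some $c>0$, all $F$ and all $R\in SO(3)$, it obeys
\begin{equation}\label{W}
W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c\dist^2(F,SO(3)).
\end{equation}
Given $\epsilon_g,\kappa_g\in L^\infty(S,\R^{3\times3})$, the growth tensor and
the energy per unit thickness of $u\in W^{1,2}(\Phi_h(\Sigma),\R^3)$ are
$$q^h=\Id+h^2P,\quad P=\epsilon_g+t\kappa_g,\qquad
I^h(u)=\int_\Sigma W\big((\nabla u\circ\Phi_h)(q^h)^{-1}\big)J_h .$$

\medskip

We identify symmetric tensors on $S$ with quadratic forms in $\tau$. For a
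matrix $F$ and a field $w:S\to\R^3$, set
$$F_{tan}(\tau)=\tau\cdot F\tau,\qquad e(w)(\tau)=\tau\cdot\partial_\tau w,
\qquad e_h(w)(\tau)=\partial_\tau\phi_h\cdot\partial_\tau w.$$
In particular $F_{tan}=(\sym F)_{tan}$. By \eqref{W}, the forms
$$\Q_3(F)=D^2W(\Id)(F,F),\qquad \Q_2(x,X)=\min\{\Q_3(F);~F_{tan}=X\}$$
are positive definite on symmetric arguments, and $\Q_3(F)=\Q_3(\sym F)$. We
omit the variable $x$ in $\Q_2$.

The space of infinitesimal isometries is
$\mathcal V=\{V\in W^{2,2}(S,\R^3);~e(V)=0\}$. Each $V\in\mathcal V$ has a
unique skew-symmetric field $A\in W^{1,2}(S,\R^{3\times3})$ with
$\partial_\tau V=A\tau$. Its bending tensor is
\begin{equation}\label{K}
K=e(An)-(A\Pi)_{tan},\quad\mbox{that is,}\quad
K(\tau)=\tau\cdot\partial_\tau(An)+\partial_\tau n\cdot\partial_\tau V.
\end{equation}
For $V\in\mathcal V$ and a symmetric tensor field $B\in L^2(S)$, define
$$\I_4(V,B)=\frac12\int_S\Q_2\Big(B-\frac12(A^2)_{tan}-(\epsilon_g)_{tan}\Big)
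+\frac1{24}\int_S\Q_2\big(K-(\kappa_g)_{tan}\big).$$
Finally, with a deformation $u^h$ we associate
$$y^h=u^h\circ\Phi_h,\qquad V^h=\frac1h\Big(\int y^h\dt-\phi_h\Big),\qquad
B^h=\frac1h e_h(V^h).$$

\begin{theorem}\label{lower}
Suppose $I^h(u^h)\leq Ch^4$. One can replace $u^h$ by $(\bar R^h)^Tu^h-c^h$,
with $\bar R^h\in SO(3)$ and $c^h\in\R^3$, so that:
\begin{itemize}
\item[(i)] $y^h(x,t)\to x$ in $W^{1,2}(\Sigma)$;
\item[(ii)] along a subsequence, $V^h\to V$ in $W^{1,2}(S)$, with
$V\in\mathcal V$;
\item[(iii)] along that subsequence, $B^h\rightharpoonup B$ weakly in $L^2(S)$;
\item[(iv)] $\liminf_{h\to0}h^{-4}I^h(u^h)\geq\I_4(V,B)$;
\item[(v)] $\int_SV^h=0$, and if $S\subset\R^2$ then
$\big|\int_S(\partial_1V^h_2-\partial_2V^h_1)\big|
\leq C\|\phi_h-\mathrm{id}\|_{W^{2,\infty}}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{upper}
Suppose $Z_h\to V$ in $W^{2,2}(S,\R^3)$ and $h^{-1}e_h(Z_h)\to B$ in $L^2(S)$,
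so that $V\in\mathcal V$. Then there are Lipschitz deformations $u^h$ for which:
\begin{itemize}
\item[(i)] $y^h(x,t)\to x$ in $W^{1,2}(\Sigma)$;
\item[(ii)] $V^h\to V$ in $W^{1,2}(S)$;
\item[(iii)] $B^h\to B$ strongly in $L^2(S)$;
\item[(iv)] $\lim_{h\to0}h^{-4}I^h(u^h)=\I_4(V,B)$.
\end{itemize}
In addition, $\|V^h-Z_h\|_{W^{1,2}}=o(h)$.
\end{theorem}

A sequence with properties (i)--(iv) of Theorem \ref{upper} is called a
\emph{recovery sequence} for $(V,B)$. The shells of \cite{LMP} fit into this
setting as follows.

\medskip

{\bf Case $\alpha=0$.} The surface $S$ is arbitrary and $\phi_h=\mathrm{id}$.
The fixed shell $S^{h_0}$, used in \cite{LMP} as the domain of $y^h$, is
identified with $\Sigma$ by the bi-Lipschitz map $\Phi_{h_0}$.

\medskip

{\bf Case $\alpha>0$.} Here $S=\Omega\subset\R^2$ is a bounded Lipschitz
domain, and
\begin{equation}\label{shallow}
\phi_h(x)=(x,\gamma v_0(x)),\qquad\gamma=h^\alpha,\qquad
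v_0\in\mathcal C^{1,1}(\bar\Omega).
\end{equation}

\medskip

In each regime it remains to find out which pairs $(V,B)$ occur. We shall often
slow down an approximating sequence by repeating its terms. In this way any
norm that is finite on each term can be made $o(1/\lambda_h)$, for a prescribed
$\lambda_h\to0$.

\section{The model for a shell of fixed curvature: $\alpha=0$}\label{sec-0}

The finite strain space $\mathcal B$ is the $L^2$ closure of
$\{e(w);~w\in W^{1,2}(S,\R^3)\}$.

\begin{theorem}\label{th0}
Let $\phi_h=\mathrm{id}$. Then $B\in\mathcal B$ in Theorem \ref{lower}, and
every $(V,B)\in\mathcal V\times\mathcal B$ has a recovery sequence.
\end{theorem}

\begin{proof}
We have $B^h=e(V^h/h)\in\mathcal B$, and a closed subspace is weakly closed.
Conversely, by density choose $w_h\in W^{2,2}$ with $e(w_h)\to B$, so slowly
that $hw_h\to0$ in $W^{2,2}$. Apply Theorem \ref{upper} to $Z_h=V+hw_h$.
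\end{proof}

\section{The constrained model for a shallow shell: $0<\alpha<1$}
\label{sec-01}

We begin with two facts that hold in the setting \eqref{shallow} for every
$\alpha>0$. Write $Z=(Z',Z_3)\in\R^2\times\R$. Then
\begin{equation}\label{eh}
e_h(Z)=\sym\nabla Z'+\gamma LZ_3,\qquad\mbox{where }
Lz=\sym(\nabla z\otimes\nabla v_0).
\end{equation}
First, Korn's inequality and (ii), (iii), (v) of Theorem \ref{lower} give
\begin{equation}\label{korn}
\|(V^h)'\|_{W^{1,2}}\leq C(h+\gamma).
\end{equation}
Hence the limit there is $V=(0,0,v)$, with $v\in W^{2,2}(\Omega)$. Second, for
any such $V$ we have $An=(-\nabla v,0)$, $(A^2)_{tan}=-\nabla v\otimes\nabla v$
and $K=-\nabla^2v$. So $\I_4(V,B)$ equals
$$\I_4^\infty(v,B)=\frac12\int_\Omega\Q_2\Big(B+\frac12\nabla v\otimes\nabla v
-(\epsilon_g)_{tan}\Big)
+\frac1{24}\int_\Omega\Q_2\big(\nabla^2v+(\kappa_g)_{tan}\big).$$

Let $\mathcal B_{v_0}$ be the $L^2$ closure of
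$\{\sym\nabla w+Lz;~(w,z)\in W^{1,2}(\Omega,\R^2\times\R)\}$. Consider the
following constraint on $v\in W^{2,2}(\Omega)$:
\begin{equation}\label{con}
\sym\nabla\tilde w+Lv=0\quad\mbox{for some }\tilde w\in W^{1,2}(\Omega,\R^2).
\end{equation}
The identity $\curl^T\curl Lv=-\cof\nabla^2v_0:\nabla^2v$ holds for smooth
functions, and so, by approximation, in distributions. Thus \eqref{con} implies
\begin{equation}\label{cof}
\cof\nabla^2v_0:\nabla^2v=0.
\end{equation}
If $\Omega$ is simply connected, then \eqref{con} and \eqref{cof} are
equivalent, by the Saint-Venant compatibility theorem.

\begin{theorem}\label{th01}
Let $0<\alpha<1$. In Theorem \ref{lower} one has $V=(0,0,v)$, where $v$ obeys
\eqref{con} and \eqref{cof}, and $B\in\mathcal B_{v_0}$. Conversely, if
$v\in W^{2,2}(\Omega)$ obeys \eqref{con} and $B\in\mathcal B_{v_0}$, then
$((0,0,v),B)$ has a recovery sequence. The limit energy is $\I_4^\infty(v,B)$.
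\end{theorem}

\begin{proof}
By \eqref{eh}, $B^h\in\mathcal B_{v_0}$, and so $B\in\mathcal B_{v_0}$. Since
$h/\gamma\to0$,
\begin{equation}\label{nec}
\sym\nabla\big(\gamma^{-1}(V^h)'\big)=\frac h\gamma B^h-LV^h_3\to-Lv
\quad\mbox{in }L^2.
\end{equation}
Symmetric gradients form a closed subspace of $L^2$ by Korn's inequality, so
\eqref{con} holds.

For the converse, put $X=\sym\nabla\tilde w=-Lv\in W^{1,2}$. The identity
$\partial_{jk}\tilde w_i=\partial_jX_{ik}+\partial_kX_{ij}-\partial_iX_{jk}$
gives $\tilde w\in W^{2,2}$. Choose $(w_h,z_h)\in W^{2,2}$ with
$\sym\nabla w_h+Lz_h\to B$, so slowly that $\frac h\gamma(w_h,z_h)\to0$ in
$W^{2,2}$. Then
$$Z_h=\Big(\gamma\tilde w+hw_h,~v+\frac h\gamma z_h\Big)\to(0,0,v)
\quad\mbox{in }W^{2,2},\qquad \frac1he_h(Z_h)=\sym\nabla w_h+Lz_h\to B,$$
and Theorem \ref{upper} applies.
\end{proof}

\begin{remark}\label{annulus}
On a domain with holes, \eqref{cof} does not suffice. Take
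$\Omega=\{1<|x|<2\}$, $v_0=|x|^2/2$ and $v=\log|x|$. Then \eqref{cof} holds,
because $v$ is harmonic. If \eqref{con} held, the field $f=\tilde w+vx$ would
satisfy $\sym\nabla f=v\,\Id$. Then $f_1+if_2$ would be holomorphic on the
annulus, and its derivative would have real part $\log|x|$, which is
impossible. By \eqref{nec}, no sequence has both $V^h\to(0,0,v)$ in $W^{1,2}$
and $B^h$ bounded in $L^2$.
\end{remark}

\section{The unconstrained shallow shell and plate models: $\alpha\geq1$}
\label{sec-1}

Let $\delta=\lim\gamma/h$, so that $\delta=1$ for $\alpha=1$ and $\delta=0$ for
$\alpha>1$. As in \cite{LMP}, displacements are now measured from the plane:
$$\hat V^h=\frac1h\Big(\int y^h\dt-(x,0)\Big)
=V^h+\Big(0,0,\frac\gamma hv_0\Big).$$
For $w\in W^{1,2}(\Omega,\R^2)$ and $v\in W^{2,2}(\Omega)$, define
\begin{equation*}
\begin{split}
\I_4^\delta(w,v)=~&\frac12\int_\Omega\Q_2\Big(\sym\nabla w
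+\frac12\nabla v\otimes\nabla v-\frac\delta2\nabla v_0\otimes\nabla v_0
-(\epsilon_g)_{tan}\Big)\\
&+\frac1{24}\int_\Omega\Q_2\big(\nabla^2v-\delta\nabla^2v_0
+(\kappa_g)_{tan}\big).
\end{split}
\end{equation*}

\begin{theorem}\label{th1}
Let $\alpha\geq1$. In Theorem \ref{lower}, along a subsequence,
$\hat V^h\to(0,0,v)$ and $h^{-1}(\hat V^h)'\rightharpoonup w$ in $W^{1,2}$,
where $v\in W^{2,2}$ and $\liminf h^{-4}I^h(u^h)\geq\I_4^\delta(w,v)$.
Conversely, for each $(w,v)\in W^{1,2}\times W^{2,2}$ there are $u^h$ such that
$y^h\to x$, $\hat V^h\to(0,0,v)$ and $h^{-1}(\hat V^h)'\to w$ strongly in
$W^{1,2}$, and $h^{-4}I^h(u^h)\to\I_4^\delta(w,v)$.
\end{theorem}

\begin{proof}
With $z=v-\delta v_0$, expanding $\nabla v\otimes\nabla v$ gives
$\I_4^\delta(w,v)=\I_4^\infty(z,\sym\nabla w+\delta Lz)$. In Theorem
\ref{lower} we have $V^h\to(0,0,z)$ for some $z\in W^{2,2}$, and by
\eqref{korn} a subsequence of $h^{-1}(V^h)'$ has a weak limit $w$ in $W^{1,2}$.
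By \eqref{eh}, $B=\sym\nabla w+\delta Lz$. This proves the first claim.

For the second, choose $w_h\to w$ in $W^{1,2}$ with $hw_h\to0$ in $W^{2,2}$,
and apply Theorem \ref{upper} to $Z_h=(hw_h,z)$. Its last assertion gives
$h^{-1}(V^h)'\to w$.
\end{proof}

\section{The scaling of the least energy}\label{sec-scale}

\begin{corollary}\label{scale}
If $\alpha>0$ and $\curl(\kappa_g)_{tan}\not\equiv0$, then there are $c,C>0$
with $ch^4\leq\inf I^h\leq Ch^4$ for all small $h$.
\end{corollary}

\begin{proof}
The identity map gives the upper bound. If $h^{-4}I^h(u^h)\to0$ along a
sequence, then Theorem \ref{lower} yields a pair with $\I_4^\infty(v,B)=0$.
Hence $(\kappa_g)_{tan}=-\nabla^2v$, which has zero curl.
\end{proof}

\section{Discussion}\label{sec-disc}

Together with Theorem \ref{lower}, Theorem \ref{th0} gives Theorems 3.1 and 3.2
of \cite{LMP}. Theorem \ref{th01} gives Theorems 4.4 and 4.5 there, and also
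Theorem 4.6 on taking $B=(\epsilon_g)_{tan}-\frac12\nabla v\otimes\nabla v$.
Theorem \ref{th1} gives Theorems 5.2 and 5.3 and the limit in Section 6 of that
paper, and Corollary \ref{scale} is its Theorem 7.1.

Our statements differ from the printed ones in the following points.
\begin{itemize}
\item We say explicitly that $\Omega$ is a Lipschitz domain. The proofs in
\cite{LMP} use this through the rigidity, Poincar\'e and Korn inequalities.
\item The proof of \cite[Theorem 4.5]{LMP} takes $\Omega$ simply connected,
although the statement does not say so. By Remark \ref{annulus}, the statement
with \eqref{cof} can fail otherwise. With \eqref{con} it holds on every
Lipschitz domain.
\item The stretching term of $\I_4^\infty$ carries the factor $\frac12$. This
factor is missing in \cite[Theorem 4.4]{LMP}, but is present in the lower bound
in Appendix A there.
\item In \cite[Theorem 3.2 (iii)]{LMP}, $W^{1,2}$ should read $L^2$, as in
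\cite[Theorem 2.2]{LMoP}, since $B$ is only square integrable.
\end{itemize}

\appendix

\section{Proof of Theorem \ref{lower}}\label{appA}

In both appendices we use the notation
$$U^h=\frac{y^h-\Phi_h}h,\qquad F^h=\nabla u^h\circ\Phi_h,\qquad
H^h=\frac{F^h-\Id}h,\qquad E^h=\frac{\sym H^h}h.$$
Thus $V^h=\int U^h\dt$, and the chain rule reads
\begin{equation}\label{chain}
\partial_\tau U^h=H^h\partial_\tau\Phi_h
=H^h(\partial_\tau\phi_h+ht\,\partial_\tau n_h),\qquad
\partial_tU^h=hH^hn_h.
\end{equation}

The rigidity estimate is the following (\cite[Theorem 3.1]{FJM02}; see
\cite{FJM06} for the uniformity of the constant). \emph{If $D\subset\R^3$ is a
bi-Lipschitz image of a cube and $u\in W^{1,2}(D,\R^3)$, then for some
$R\in SO(3)$,
\begin{equation}\label{fjm}
\|\nabla u-R\|_{L^2(D)}\leq C\|\dist(\nabla u,SO(3))\|_{L^2(D)},
\end{equation}
where $C$ depends only on the bi-Lipschitz constant.}

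\begin{lemma}\label{comp}
Suppose $I^h(u^h)\leq Ch^4$. After a constant rotation of each $u^h$, the
fields $H^h$ and $E^h$ are bounded in $L^2(\Sigma)$, and $\int_\Sigma H^h$ is
symmetric. Every subsequence has a further one along which $H^h\to A$ in
$L^2(\Sigma)$, for a skew-symmetric $A\in W^{1,2}(S,\R^{3\times3})$.
\end{lemma}

\begin{proof}
{\bf 1.} Unlabelled norms are in $L^2(\Sigma)$. By \eqref{W} and
$q^h=\Id+O(h^2)$, we have $\|\dist(F^h,SO(3))\|\leq Ch^2$.

Let $\{x_i\}$ be a maximal $h$-separated subset of $S$. Dividing the functions
$(2h-|x-x_i|)_+$ by their sum, which is at least $h$, gives a partition of
unity $\theta_i$ with $|\nabla\theta_i|\leq C/h$. Fix a finite atlas of $S$, up
to its boundary, consisting of bi-Lipschitz images of a square. For small $h$,
each set $\{\theta_i>0\}$ lies in the image $D_i$ of a subsquare of side $Ch$.
The sets $D_i$ have bounded overlap, and the cells
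$\Phi_h(D_i\times(-\frac12,\frac12))$ are uniformly bi-Lipschitz to a cube of
side $h$. Let $R_i$ be the rotation given by \eqref{fjm} on the $i$-th cell,
and put $M^h=\sum_i\theta_iR_i$. Since
$$M^h-F^h=\sum_i\theta_i(R_i-F^h),\qquad
\partial_\tau M^h=\sum_i(\partial_\tau\theta_i)(R_i-F^h),$$
we obtain
\begin{equation}\label{M}
\|M^h-F^h\|+h\|\nabla M^h\|\leq Ch^2.
\end{equation}

{\bf 2.} By \eqref{M} and Poincar\'e's inequality, $F^h$ is within $Ch$ in
$L^2$ of a constant matrix, which must then lie within $Ch$ of $SO(3)$. Let
$\bar R^h$ minimize $\|F^h-R\|$ over $R\in SO(3)$, and multiply $u^h$ and $M^h$
by $(\bar R^h)^T$. Now $\|H^h\|\leq C$, and the first-order condition for the
minimum says that $\int_\Sigma H^h$ is symmetric. By \eqref{M}, the fields
$A^h=(M^h-\Id)/h$ are bounded in $W^{1,2}(S)$, hence in $L^4(S)$, and
$\|H^h-A^h\|\leq Ch$.

{\bf 3.} Every matrix $X$ satisfies
$$|\sym X|\leq\dist(\Id+X,SO(3))+2|X|^2.$$
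Indeed, a rotation $R$ nearest to $\Id+X$ has $|R-\Id|\leq2|X|$ and
$\sym(R-\Id)=-\frac12(R-\Id)^T(R-\Id)$. Taking $X=hA^h$ and using \eqref{M}
and the $L^4$ bound, we get $\|\sym A^h\|\leq Ch$. So $E^h$ is bounded, and
Rellich's theorem for $A^h$ gives the last claim.
\end{proof}

The next lemma serves for both the lower and the upper bound.

\begin{lemma}\label{taylor}
Let $\Sigma'\subset\Sigma$ be measurable. Suppose that, on $\Sigma'$, we have
$hH^h\to0$ in $L^\infty$, $H^h\to A$ in $L^4$ with $A$ skew-symmetric, and
$E^h$ is bounded in $L^2$. Then
$$\frac1{h^4}\int_{\Sigma'}W\big(F^h(q^h)^{-1}\big)J_h
=\frac12\int_{\Sigma'}\Q_3\Big(E^h-\frac12A^2-\sym P\Big)+o(1).$$
\end{lemma}

\begin{proof}
As $F\to\Id$, frame indifference and Taylor's formula give
$$W(F)=W\big(\sqrt{F^TF}\big)=\tfrac12\Q_3(G)+o(|G|^2),\qquad
G=\tfrac12(F^TF-\Id).$$
The matrices $F=F^h(q^h)^{-1}$ tend to $\Id$ uniformly on $\Sigma'$, and for
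them
$$h^{-2}G=(q^h)^{-T}\Big(E^h+\frac12(H^h)^TH^h-\sym P-\frac{h^2}2P^TP\Big)
(q^h)^{-1}.$$
This differs from $E^h-\frac12A^2-\sym P$ by $o(1)$ in $L^2(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
{\bf 1.} Rotate $u^h$ as in Lemma \ref{comp}, and translate it so that
$\int_\Sigma U^h=0$. By \eqref{chain} and Poincar\'e's inequality, $U^h$ is
bounded in $W^{1,2}(\Sigma)$. Since $y^h=\Phi_h+hU^h$, this gives (i). If
$S\subset\R^2$, then \eqref{chain} shows that, for $i,j=1,2$,
$$\int_S\partial_jV^h_i=\int_\Sigma H^h_{ij}
+O\big(\|\phi_h-\mathrm{id}\|_{W^{2,\infty}}\big),$$
and (v) follows from the symmetry of $\int_\Sigma H^h$.

Pass to a subsequence along which $h^{-4}I^h(u^h)$ tends to its lower limit,
$H^h\to A$ in $L^2$ and almost everywhere, and $E^h\rightharpoonup E$ in $L^2$.
By \eqref{chain}, $\partial_\tau V^h\to A\tau$ in $L^2(S)$. Hence $V^h\to V$ in
$W^{1,2}$, where $\partial_\tau V=A\tau$. As $A$ is skew-symmetric and of class
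$W^{1,2}$, this proves (ii).

\medskip

{\bf 2.} Multiply the first identity in \eqref{chain} by
$h^{-1}\partial_\tau\phi_h$. We find that, weakly in $L^2(\Sigma)$,
\begin{equation}\label{key}
\frac1he_h(U^h)(\tau)=\partial_\tau\phi_h\cdot E^h\partial_\tau\phi_h
+t\,\partial_\tau\phi_h\cdot H^h\partial_\tau n_h
\rightharpoonup(E+tA\Pi)_{tan}(\tau).
\end{equation}
Integrating in $t$ gives (iii), with
\begin{equation}\label{m0}
\int E_{tan}\dt=B.
\end{equation}
Next, an integration by parts and the second identity in \eqref{chain} give
$$m^h:=\frac1h\int tU^h\dt=\int\frac12\Big(\frac14-t^2\Big)H^hn_h\dt
\to\frac1{12}An\quad\mbox{in }L^2(S).$$
Since $\partial_\tau\phi_h\to\tau$ in $W^{1,\infty}$, it follows that
$e_h(m^h)\to\frac1{12}e(An)$ as distributions in each chart. On the other hand,
integrating \eqref{key} against $t$ gives
$e_h(m^h)\rightharpoonup\int tE_{tan}\dt+\frac1{12}(A\Pi)_{tan}$. Therefore
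\begin{equation}\label{m1}
\int tE_{tan}\dt=\frac1{12}K.
\end{equation}

\medskip

{\bf 3.} Put $G=E-\frac12A^2-\sym P$. By Egorov's theorem, $\Sigma$ is
exhausted, up to a null set, by increasing sets $\Sigma'$ on which $A$ is
bounded and $H^h\to A$ uniformly. Lemma \ref{taylor} applies on each of them.
Since $W\geq0$, weak lower semicontinuity and monotone convergence give
$$\liminf_{h\to0}h^{-4}I^h(u^h)\geq\frac12\int_\Sigma\Q_3(G)
\geq\frac12\int_\Sigma\Q_2(G_{tan}).$$
The functions $1$ and $\sqrt{12}\,t$ are orthonormal on $(-\frac12,\frac12)$,
so Bessel's inequality yields
$$\int\Q_2(G_{tan})\dt\geq\Q_2\Big(\int G_{tan}\dt\Big)
+12\,\Q_2\Big(\int tG_{tan}\dt\Big).$$
By \eqref{m0} and \eqref{m1}, the two moments are
$B-\frac12(A^2)_{tan}-(\epsilon_g)_{tan}$ and
$\frac1{12}(K-(\kappa_g)_{tan})$. This proves (iv).
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{appB}

\begin{lemma}\label{moll}
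If $Z_h\to V$ in $W^{2,2}(S,\R^3)$, then there are
$\tilde Z_h\in W^{2,\infty}(S,\R^3)$ with
$$h^{-1}\|\tilde Z_h-Z_h\|_{W^{1,2}}+\|\tilde Z_h-Z_h\|_{W^{2,2}}
+h\|\tilde Z_h\|_{W^{2,\infty}}\to0.$$
\end{lemma}

\begin{proof}
A fixed partition of unity, $\mathcal C^{1,1}$ charts and the Sobolev extension
theorem reduce the claim to functions on $\R^2$. Let
$\rho_h=h^{-2}\rho(\cdot/h)$, where $\rho$ is an even mollifier, and take
$\tilde Z_h=\rho_h*Z_h$. Consider the seminorms
$$N_h(f)=h^{-1}\|\rho_h*f-f\|_{W^{1,2}}+\|\rho_h*f-f\|_{W^{2,2}}
+h\|\rho_h*f\|_{W^{2,\infty}}.$$
They satisfy $N_h(f)\leq C\|f\|_{W^{2,2}}$, because
$$\|\rho_h*g-g\|_{L^2}\leq Ch\|\nabla g\|_{L^2},\qquad
\|\rho_h*g\|_{L^\infty}\leq\|\rho_h\|_{L^2}\|g\|_{L^2}=Ch^{-1}\|g\|_{L^2}.$$
If $f\in\mathcal C_c^\infty$, then $\rho_h*f-f=O(h^2)$ in $W^{2,2}$, since the
first moments of $\rho$ vanish. So $N_h(f)\to0$ for such $f$, and
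$\limsup N_h(Z_h)\leq C\|V-f\|_{W^{2,2}}$. The right side can be made
arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
{\bf 1.} Since $|e_h(w)|\leq C|\nabla w|$, the fields $\tilde Z_h$ of Lemma
\ref{moll} also satisfy the hypotheses of the theorem. So we may assume that
$h\|Z_h\|_{W^{2,\infty}}\to0$, and we shall construct $u^h$ with $V^h=Z_h$.

Define the linearized change of the normal, $b_h:S\to\R^3$, by
\begin{equation}\label{b}
n_h\cdot b_h=0,\qquad
\partial_\tau\phi_h\cdot b_h=-n_h\cdot\partial_\tau Z_h.
\end{equation}
It is a linear function of $\nabla Z_h$, whose coefficients converge in
$W^{1,\infty}$. Hence $b_h\to An$ in $W^{1,2}$ and
$h\|b_h\|_{W^{1,\infty}}\to0$.

Let $E_0$ be the symmetric matrix field on $\Sigma$ with $(E_0)_{tan}=B+tK$ and
$E_0n=0$. Symmetric matrices with equal tangential parts differ by a matrix of
the form $\sym(\zeta\otimes n)$. Thus there is a unique
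$\zeta:\Sigma\to\R^3$ such that
\begin{equation}\label{opt}
G=E_0+\sym(\zeta\otimes n)-\tfrac12A^2-\sym P\quad\mbox{satisfies}\quad
\Q_3(G)=\Q_2(G_{tan}).
\end{equation}
It depends linearly on $E_0-\frac12A^2-\sym P$, with bounded continuous
coefficients, so $\zeta\in L^2(\Sigma)$. Approximate $\zeta$ slowly by
Lipschitz fields and integrate in $t$. This gives $d_h:\Sigma\to\R^3$ with
$$\int d_h\dt=0,\qquad\partial_td_h\to\zeta\mbox{ in }L^2(\Sigma),\qquad
h\|d_h\|_{W^{1,\infty}}\to0.$$
Define $u^h$ by $u^h\circ\Phi_h=\Phi_h+hU^h$, where
$$U^h=Z_h+ht\,b_h+h^2d_h.$$
Then $V^h=Z_h$, and (i), (ii), (iii) hold.

\medskip

{\bf 2.} Write
$\tau_h=\partial_\tau\Phi_h=\partial_\tau\phi_h+ht\,\partial_\tau n_h$. By
\eqref{chain},
$$H^h\tau_h=\partial_\tau Z_h+ht\,\partial_\tau b_h+h^2\partial_\tau d_h,
\qquad H^hn_h=b_h+h\,\partial_td_h.$$
Recall that $\tau_h\to\tau$ and $n_h\to n$ uniformly, and that
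$W^{1,2}(S)\subset L^4(S)$. Hence $hH^h\to0$ in $L^\infty(\Sigma)$ and
$H^h\to A$ in $L^4(\Sigma)$. Now take scalar products with $\tau_h$ and $n_h$.
Using \eqref{b} and $\partial_\tau(n_h\cdot b_h)=0$, we get the exact formulas
\begin{align*}
\tau_h\cdot E^h\tau_h&=\frac1he_h(Z_h)(\tau)
+t\big(\partial_\tau\phi_h\cdot\partial_\tau b_h
+\partial_\tau n_h\cdot\partial_\tau Z_h\big)
+ht^2\,\partial_\tau n_h\cdot\partial_\tau b_h
+h\,\tau_h\cdot\partial_\tau d_h,\\
2n_h\cdot E^h\tau_h&=\tau_h\cdot\partial_td_h+h\,n_h\cdot\partial_\tau d_h,\\
n_h\cdot E^hn_h&=n_h\cdot\partial_td_h.
\end{align*}
The terms with the prefactor $h$ tend to $0$ uniformly. By \eqref{K}, the three
right sides therefore converge in $L^2$ to $(B+tK)(\tau)$, $\tau\cdot\zeta$ and
$n\cdot\zeta$. This means that $E^h\to E_0+\sym(\zeta\otimes n)$ strongly in
$L^2(\Sigma)$. Lemma \ref{taylor} with $\Sigma'=\Sigma$, together with
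\eqref{opt}, gives
$$\lim_{h\to0}\frac{I^h(u^h)}{h^4}
=\frac12\int_\Sigma\Q_2\Big(B-\frac12(A^2)_{tan}-(\epsilon_g)_{tan}
+t\big(K-(\kappa_g)_{tan}\big)\Big)=\I_4(V,B),$$
because $\int t\dt=0$ and $\int t^2\dt=\frac1{12}$. This proves (iv).
\end{proof}

\end{document}
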